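# Virial Expansion for Critical Random Matrices to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate every term of the virial expansion for the level correlations of periodic critical power-law banded random matrices, in all three Dyson classes. The expansion had previously been evaluated for at most three interacting levels. We prove, without a saddle-point approximation, that each term of the spectral and eigenfunction correlators has a limit as $N\to\infty$, and that short distances enter this limit only through the density of states. For the $n$-level correlation functions the resulting series converges at small bandwidth, and we sum it in closed form. The sum is given by the finite-temperature sine kernel in the unitary class and by explicit Pfaffian kernels in the orthogonal and symplectic classes.

## I. Introduction

### A. Critical random matrix ensembles

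Random matrices whose entries decay away from the diagonal are among the simplest models of the Anderson transition. Consider $N\times N$ Hermitian matrices with real, complex or quaternion entries ($\beta=1,2,4$). The entries are independent centered Gaussian variables with

$$
\langle H_{xx}^2\rangle=\frac1\beta,\qquad \langle|H_{xy}|^2\rangle=v(d_{xy}),\qquad d_{xy}=\frac N\pi\Big|\sin\frac{\pi(x-y)}N\Big| . \tag{1}
$$

The $\beta$ real components of an off-diagonal entry are independent and have equal variances. We assume that $v$ is continuous and positive on $[0,\infty)$, and that for some $0<\gamma\le1$

$$
v(d)=a^2d^{-2}\,[1+O(d^{-\gamma})],\qquad d\to\infty . \tag{2}
$$

The standard example is the critical power-law banded random matrix (PLBRM) ensemble [2,3],

$$
v(d)=\frac12\,\frac{\mathcal B^2}{\mathcal B^2+d^2},\qquad a=\mathcal B/\sqrt2 . \tag{3}
$$

It is described by a nonlinear $\sigma$-model for $\mathcal B\gg1$ and is almost diagonal for $\mathcal B\ll1$.

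### B. Virial expansion versus exactly solvable models

Almost diagonal matrices are studied by an expansion in the number of interacting levels [3–5], the virial expansion (VE). Yevtushenko and Ossipov [1] wrote its $m$-th term, for a general variance profile, as an integral over $m$ supermatrices. They evaluated it for $m=2,3$ and $\beta=2$ in a saddle-point approximation. For the critical ensemble, the three-level term is known for the compressibility [6] and the return probability [7] at $\beta=2$. The supersymmetric VE for $\beta=1$ has been carried to two levels [8]. To our knowledge, the higher terms have not been calculated or shown to stay finite as $N\to\infty$.

A second line of work starts from the Moshe–Neuberger–Shapiro (MNS) model [9], whose levels are free fermions at finite temperature. Kravtsov and Muttalib [10] observed that it is a unitary PLBRM with randomly placed sites, and matched the two-level functions at $\mathcal B\gg1$. The compressibilities of the two models were later found to differ at order $\mathcal B^2$ [6]. For the other symmetry classes, descriptions by the Calogero–Sutherland model have been proposed [11,12].

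### C. Summation of the virial expansion

We show that, to all orders of the VE, the level statistics depend only on the tail amplitude $a$ and the density of states. In particular, the unitary PLBRM and the MNS model agree to all orders when they are compared at equal density of states. We also solve the orthogonal and symplectic cases.

As in Refs. [5,6], the limit $N\to\infty$ is taken in each term. We prove that these limits exist and that their series converges. We do not prove that the limit commutes with the sum.

Section II states the results. Section III bounds the individual terms, and Section IV derives a general expression for their limits. Section V evaluates it and compares it with known results. Auxiliary proofs are in the Appendices.

## II. Main definitions

Fix an energy $E$ and put $\Xi=N(H-E)$. An *observable* $X$ is a product of one or more traces

$$
{\rm Tr}\,[f_1(\Xi)\varphi_1\cdots f_j(\Xi)\varphi_j].
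$$

Here the $f_i\in C_c^\infty(\mathbb R)$ are real, and $\varphi_i={\rm diag}\,\varphi_i(x/N)$ with smooth real 1-periodic functions $\varphi_i$. The symbol Tr denotes the real part of the sum of the diagonal entries, so Kramers doublets count once.

We call $X$ *spectral* if all $\varphi_i=1$. Spectral observables determine all $n$-level correlation functions. The other observables describe eigenfunction correlations.

For a set of sites $S$, let $H_S$ be the principal submatrix and $\rho_S(\lambda)=\langle{\rm Tr}\,\delta(\lambda-H_S)\rangle$. The connected parts are

$$
X^c(S)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\langle X(H_{S'})\rangle,\qquad
\rho^c_S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\rho_{S'} . \tag{4}
$$

The VE is the exact identity

$$
\langle X\rangle=\sum_{m=1}^N X_N^{(m)},\qquad X_N^{(m)}=\sum_{|S|=m}X^c(S). \tag{5}
$$

In the language of Ref. [1], $X_N^{(m)}$ collects the terms with exactly $m$ supermatrices, including those that carry the sources. For the density of states per site we introduce the generating series

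$$
\rho_N(p)=\sum_{m\ge1}p^m\rho_N^{(m)},\qquad \rho_N^{(m)}=\frac1N\sum_{|S|=m}\rho_S^c(E).
$$

**Theorem 1.** *For every observable $X$ there are numbers $c_k$, given by Eq. (18) and depending only on $X$, $\beta$ and $a$, such that for each $m$*

$$
X_N^{(m)}=[p^m]\sum_{k\ge1}c_k\,\rho_N(p)^k+O(N^{-\delta}) \tag{6}
$$

*with some $\delta>0$. Each $\rho_N^{(m)}$ converges, so $X^{(m)}=\lim_N X_N^{(m)}$ exists.*

Here $[p^m]$ extracts the coefficient of $p^m$. To describe the $c_k$, define the occupation function

$$
n(q)=\frac{\zeta q^{2\nu}e^{-\tau q^2}}{1+\zeta q^{2\nu}e^{-\tau q^2}},\qquad
(\nu,\tau)=\begin{cases}(-1,\ 2\pi^2a^2),&\beta=1,\\ (0,\ 2\pi^2a^2),&\beta=2,\\ (1,\ \pi^2a^2),&\beta=4.\end{cases} \tag{7}
$$

Put $K(\xi)=\int n(q)e^{iq\xi}\,dq/2\pi$ for $\beta=1,2$, and one half of this for $\beta=4$. Given $\rho>0$, the condition $K(0)=\rho$ fixes $\zeta>0$. Define

$$
R_n(\xi_1,\dots,\xi_n)=\begin{cases}\det[K(\xi_i-\xi_j)],&\beta=2,\\ {\rm Pf}\,[J\mathbf K(\xi_i-\xi_j)],&\beta=1,4,\end{cases} \tag{8}
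$$

where

$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
\mathbf K(\xi)=\begin{pmatrix}K(\xi)&K'(\xi)\\ \int_0^\xi K-\frac12\delta_{\beta1}\,{\rm sgn}\,\xi&K(\xi)\end{pmatrix}.
$$

If $n(q)$ is replaced by a step function, these become the Wigner–Dyson correlation functions.

**Theorem 2.** *There is $r_\beta>0$ such that, for every spectral $X$, the series $\sum_kc_k\rho^k$ converges for $a|\rho|<r_\beta$. For $\rho>0$ its sum is the average of $X$ computed with the correlation functions (8).*

**Theorem 3.** *Let $v(d)\le\mathcal B^2/d^2$ with $\mathcal B<\mathcal B_0(\beta,E)$. Then the mean density of states per site has a limit $\rho(E)$. For every spectral $X$, the series $\sum_mX^{(m)}$ converges absolutely to the average of $X$ computed from Eq. (8) with $\rho=\rho(E)$.*

## III. Basic concept: averaging scale by scale

In Sections III and IV energies are counted from $E$. The sites may be any points of a circle of length $N$, and their number $m$ is fixed. Constants never depend on $N$ or on the positions.

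### A. Functions with a given energy resolution

Deleting a site amounts to sending its diagonal entry to infinity, so we compactify the space of Hermitian matrices. Identify $H$ with its graph $\{(u,Hu)\}$, and let $\mathcal M$ be the closure of the set of graphs in the Grassmannian. This is a compact manifold, the Lagrangian Grassmannian.

In a suitable orthonormal basis, every point of $\mathcal M$ has the form $P\oplus\infty$. Coordinates $(P,Q,Z)$ around it are given by

$$
H=\begin{pmatrix}1&Q\\0&1\end{pmatrix}\begin{pmatrix}P&0\\0&Z^{-1}\end{pmatrix}\begin{pmatrix}1&0\\Q^\dagger&1\end{pmatrix}. \tag{9}
$$

Indeed, the equation $w=Hu$ becomes $w_1=Pu_1+Qw_2$, $u_2=Zw_2-Q^\dagger u_1$, which also makes sense for singular $Z$.

We use the following elementary facts.

- Shifts, dilations and congruences of $H$ are linear maps of $(u,w)$, so they act smoothly on $\mathcal M$. A shift by $A$ increases $C^l$ norms at most polynomially in $|A|$.
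- Taking direct sums is a smooth operation.
- If $f$ is smooth on $\mathbb R\cup\{\infty\}$, then $f(H)$ is smooth on $\mathcal M$, with $C^l$ norm at most $C\|f\|_{C^{l+2}}$. To see this, expand $f$ in a Fourier series in $(\lambda-i)/(\lambda+i)$.

The norm of a function $Y$ *at resolution* $\eta$, written $\|Y\|_{l,\eta}$, is the $C^l$ norm of $H\mapsto Y(\eta H)$. Observables have bounded norms at resolution $1/N$. We call $Y$ *invariant* if it depends only on the eigenvalues.

**Lemma 1.** *Let $W$ be a fixed nonzero multiple of a Wigner–Dyson Gaussian matrix, let $\eta\le s$, and put $\tilde Y(H)=\langle Y(H+sW)\rangle$. For all $l$ and $\epsilon>0$ there is $l'$ such that*

$$
\|\tilde Y\|_{l,s}\le C(\eta/s)^{j-\epsilon}\|Y\|_{l',\eta}. \tag{10}
$$

*Here $j=1$ if $Y(\infty)=0$, and $j=2$ if $Y$ is invariant and vanishes whenever at most one eigenvalue is finite.*

The proof is in Appendix A.

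### B. The tree bound

Consider a minimal spanning tree of $S$ for the metric $d$, and define

$$
\mathcal T(S)=\prod_e(1+d_e)^{-1},\qquad s(S)=\min_e\,(1+d_e)^{-1},
$$

where $e$ runs over its edges. Both quantities equal 1 for a single site. Summing over all trees gives

$$
\frac1N\sum_{|S|=m}\mathcal T(S)\le C\log^{m-1}N. \tag{11}
$$

The same bound holds with integrals over the positions.

For a smooth function $Y$ on $\mathcal M$, define $Y^c(S)$ by Eq. (4) with $Y(H_{S'}\oplus\infty)$ in place of $X(H_{S'})$. The next lemma holds whenever all variances, including the diagonal ones, lie between two constant multiples of $(1+d_{xy})^{-2}$.

**Lemma 2.** *For each $\epsilon>0$ there is $l$ such that, for $1/N\le\eta\le s(S)$,*

$$
|Y^c(S)|\le CN^\epsilon\,\eta\,\mathcal T(S)\,\|Y\|_{l,\eta}. \tag{12}
$$

*The same bound holds for the derivative of $Y^c(S)$ with respect to the logarithm of any off-diagonal variance. If $Y$ is invariant and $y(\lambda)=Y(\lambda\oplus\infty)-Y(\infty)$, then*

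$$
\Big|Y^c(S)-\int y\,\rho_S^c\,d\lambda\Big|\le CN^\epsilon\,\frac{\eta}{s(S)}\,\eta\,\mathcal T(S)\,\|Y\|_{l,\eta}. \tag{13}
$$

*Proof.* Constants have no connected part, so assume $Y(\infty)=0$. Put $s=s(S)$.

By the triangle inequality, all variances in $S$ are at least $cs^2$. We can therefore write $H=H'+sW$, where $H'$ is independent of $W$ and has independent Gaussian entries with at least half the original variances. Adding $sW$ commutes with deleting sites. So we may replace $(Y,H)$ by $(\tilde Y,H')$, and Lemma 1 gives a factor $(\eta/s)^{1-\epsilon}$. This proves Eq. (12) for one site.

For several sites, cut the longest tree edge, which splits $S$ into $S_1$ and $S_2$. The entries $A$ between the two parts have variances of order $s^2$. Hence

$$
Y'(H_1,H_2)=\langle\tilde Y(H_1\oplus H_2+A)\rangle_A
$$

obeys the same bounds as $\tilde Y$ at resolution $s$.

The number $Y^c(S)$ is obtained by taking the connected part of $Y'$ in each argument. By induction, these two operations contribute factors $N^\epsilon s\mathcal T(S_1)$ and $N^\epsilon s\mathcal T(S_2)$, at the cost of finitely many derivatives. Since $\epsilon$ is arbitrary and

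$$
(\eta/s)\,s^2\,\mathcal T(S_1)\mathcal T(S_2)=\eta\,\mathcal T(S),
$$

Eq. (12) follows.

When an off-diagonal variance is varied, keep all the matrices $W$ fixed. That variance then enters only one average over $A$. Differentiating the corresponding Gaussian density with respect to the logarithm of the variance changes only the constant.

For Eq. (13), apply the same argument to $Y(H)-{\rm Tr}\,y(H)$, using $j=2$ in the first step. ∎

The density of states obeys a stronger bound, proved in Appendix B under the same assumptions:

$$
|\rho_S^c(\lambda)|+|\partial_\lambda\rho^c_S(\lambda)|\le C\,\mathcal T(S)^2 . \tag{14}
$$

We also have $\int|\rho^c_S|\le C$ and $|y(\lambda)|\le C\|Y\|_{1,\eta}\,\eta/(\eta+|\lambda|)$. Split the integral in Eq. (13) at $|\lambda|=N^{2m}$, and use Eq. (14) inside and the $L^1$ bound outside. For invariant $Y$ this gives

$$
|Y^c(S)|\le CN^\epsilon\Big[\frac\eta{s(S)}+\mathcal T(S)\Big]\eta\,\mathcal T(S)\,\|Y\|_{l,\eta}. \tag{15}
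$$

## IV. General expression for the virial coefficients

Eqs. (11) and (12) already show that $X_N^{(m)}=O(N^\epsilon)$. We now find its limit.

### A. Intermediate distances

Fix a small $\kappa>0$, and suppose that the tree of $S$ has an edge with length in $[N^\kappa,N^{1-\kappa}]$. We claim that

$$
|X^c(S)|\le CN^{-1-\delta}\,\mathcal T(S) \tag{16}
$$

for some $\delta>0$. By Eq. (11), all such sets together contribute a negative power of $N$.

The tree has only $m-1$ edges. Hence there is an interval $(r,R]\subset[N^{1-\kappa},N]$ with $R/r=N^{\kappa/m}$ that contains no edge length. Delete the edges longer than $R$, and let $B$ be the component containing the intermediate edge. Its diameter is at most $mr$, and its distance from every other site exceeds $R$.

Choose $x_0\in B$. For all $x\in B$ and $x'\notin B$, replace $v(d_{xx'})$ by $v(d_{x_0x'})$ and $\varphi_i(x/N)$ by $\varphi_i(x_0/N)$. The variances change by a relative amount $O(r/R+R^{-\gamma})$, and the observable changes by $O(r/N)$ in norm. By Lemma 2, the resulting change of $X^c(S)$ obeys Eq. (16).

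After this replacement, both $X$ and the law of the entries leaving $B$ are invariant under changes of orthonormal basis in $B$. The recursion in the proof of Lemma 2 preserves this invariance until it reaches $B$, which it does at some resolution $\eta\le1/R$.

At that step use Eq. (15) instead of Eq. (12). The additional factor is

$$
\eta/s(B)+\mathcal T(B)\le 2r/R+N^{-\kappa}.
$$

Taking $\epsilon$ small enough proves Eq. (16).

### B. Well-separated clusters

Every remaining set splits uniquely into clusters $B_1,\dots,B_k$. The tree edges inside a cluster are shorter than $N^\kappa$, and different clusters are more than $N^{1-\kappa}$ apart. Let $N\theta_i$ be the leftmost site of $B_i$.

Let $A$ be the $k\times k$ Hermitian Gaussian matrix with zero diagonal and variances

$$
\sigma_{ij}^2=\frac{\pi^2a^2}{\sin^2\pi(\theta_i-\theta_j)} . \tag{17}
$$

Regard $X$ as a function of $\Xi$, with the functions $\varphi$ evaluated at the $\theta_i$, and define

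$$
\begin{aligned}
y_\theta(\xi)&=\sum_{I\subset\{1,\dots,k\}}(-1)^{k-|I|}\big\langle X\big(({\rm diag}\,\xi+A)_I\big)\big\rangle,\\
c(\theta)&={\rm PV}\!\int y_\theta(\xi)\,d^k\xi,\qquad c_k=\frac1{k!}\int_{[0,1]^k}c(\theta)\,d^k\theta .
\end{aligned} \tag{18}
$$

The function $y_\theta$ is smooth on $(\mathbb R\cup\{\infty\})^k$ and vanishes when any argument is infinite. PV means a symmetric limit at infinity in each variable. The convergence of the $\theta$-integral is shown in Section IV C.

First average $X$ over the entries between the clusters. These are of size $O(N^{\kappa}/N)$, so the result has norms $O(N^{C\kappa})$ at resolution $1/N$. Replacing their variances by $\sigma_{ij}^2/N^2$, and $\varphi(x/N)$ by $\varphi(\theta_i)$ on $B_i$, changes the result by $O(N^{C\kappa-\gamma})$ in norm. It also makes the result invariant in each cluster.

Now apply Eqs. (12) and (13) to each cluster with $\eta=1/N$. Choosing first $\epsilon$ and then $\kappa$ small enough, we obtain

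$$
X^c(S)=\int y_\theta(N\lambda)\prod_i\rho^c_{B_i}(\lambda_i)\,d\lambda_i+O(N^{-k-\gamma/2}). \tag{19}
$$

Consider a smooth function of one variable with $y(\infty)=0$, and put ${\rm Res}\,y=\lim_{\xi\to\infty}\xi y(\xi)$. Subtracting $({\rm Res}\,y)\,\xi/(1+\xi^2)$ from $y$ and using Eq. (14) gives

$$
N\!\int y(N\lambda)\rho^c_B\,d\lambda=\rho_B^c(0)\,{\rm PV}\!\!\int y\,d\xi+({\rm Res}\,y)\,{\rm PV}\!\!\int\frac{\rho^c_B}{\lambda}\,d\lambda+O\Big(\frac{\log N}N\|y\|_{C^2}\Big).
$$

We apply this formula in each variable of Eq. (19), and show that every term containing a residue vanishes.

Let $\xi_i\to\infty$. Denote by $\alpha$ the $i$-th column of $A$, and by $\Xi'$ the matrix of the other sites. The functions $f$ have compact support and the matrices $\varphi$ are diagonal, so second-order perturbation theory gives

$$
X=X(\Xi'-\alpha\alpha^\dagger/\xi_i)+O(\xi_i^{-2}).
$$

The column $\alpha$ is independent of $\Xi'$, and $\langle\alpha\alpha^\dagger\rangle$ is diagonal. Therefore

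$$
{\rm Res}_i\,y_\theta=-\sum_{j\ne i}\sigma_{ij}^2\,\partial_{\xi_j}y^{(i)},
$$

where $y^{(i)}$ is the function (18) for the other $k-1$ sites. The derivative $\partial_{\xi_j}y^{(i)}$ has zero integral and zero residue in $\xi_j$, which proves the assertion. Thus

$$
X^c(S)=N^{-k}\Big[c(\theta)\prod_i\rho^c_{B_i}(0)+O(N^{-\gamma/2})\Big]. \tag{20}
$$

### C. Summation over the positions

We first show that $c(\theta)$ is integrable. Let $\ell_e$ be the tree edge lengths of $\theta$ on the circle of length 1, and suppose that $\ell=\min_e\ell_e$ is small. Place single sites at $N'\theta_i$ on a circle of length $N'=(2/\ell)^{1/\kappa}$.

Eq. (20) applies to this configuration. So does Eq. (16), with $\kappa/2$ in place of $\kappa$. The one-site density is positive, and comparing the two estimates gives

$$
|c(\theta)|\le C\ell^{\delta'}\prod_e\ell_e^{-1},\qquad\delta'>0 .
$$

Hence $c_k$ converges absolutely, and the region $\ell<N^{-\kappa}$ contributes a negative power of $N$ to it.

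Now sum Eq. (20) over the positions and shapes of the clusters.

- There are $O(N^{m\kappa})$ shapes, so the error terms are negligible for small $\kappa$.
- On the summation domain, $c$ and its gradient are $O(N^{C\kappa})$. The domain agrees with $\{\ell>N^{-\kappa}\}$ up to a layer of width $O(N^{\kappa-1})$. The sum over positions, with the factor $N^{-k}/k!$, is therefore $c_k+O(N^{-\delta})$.
- By Eq. (14), the sum of $\rho_B^c(0)$ over the shapes with $j$ sites is $\rho_N^{(j)}+O(N^{-\kappa})$.

This gives Eq. (6). The convergence of $\rho_N^{(j)}$ follows from Eq. (14) and the continuity of $v$, by dominated convergence. Theorem 1 is proved.

## V. The cases of orthogonal, unitary and symplectic symmetry

### A. A solvable gas of sites

The numbers $c_k$ do not depend on the short-distance structure, so we can calculate them in a convenient model. Take $E=0$ and the profile (3). Let the sites form a grand-canonical gas on the circle, with fugacity $p$ and pair weight $[1-2v(d)]^{\beta/2}$. For $\beta=2$ this is the grand-canonical MNS model [9,13].

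Let $\Gamma(S)$ be the correlation functions of the sites. As a power series in $p$,

$$
\langle X\rangle_{\rm gas}=\sum_m\frac1{m!}\int\Gamma(S)\,X^c(S)\,d^mx .
$$

The Mayer function of the gas is $O((1+d)^{-2})$. Each coefficient of $\Gamma(S)$ is a finite sum of graphs whose integrated vertices are connected to $S$. It is therefore rotation invariant and bounded uniformly in $N$. A graph joining two clusters at distance $R$ contains an edge of length at least $cR$, so $\Gamma(S)=\prod_i\Gamma(B_i)+O(1/R)$ at each order.

Section IV now applies with $\Gamma(B)$ in place of $p^{|B|}$. Coefficient by coefficient,

$$
\lim_N\langle X\rangle_{\rm gas}=\sum_kc_k\,\rho_{\rm gas}(p)^k, \tag{21}
$$

where $\rho_{\rm gas}$ is the limiting density of eigenvalues of $\Xi$ at zero.

For the profile (3) we have $1/v=2+d^2/a^2$. The pair weight times the Gaussian density of $H_{xy}$ thus equals $e^{-\beta|H_{xy}|^2}$ times the Gaussian density of variance $a^2/d^2$. Together with the diagonal entries, these exponentials form $e^{-\beta{\rm Tr}H^2/2}$. The eigenvalues of $\Xi$ consequently have the weights

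$$
\frac{z^m}{m!}\,w_m(\xi)\prod_ie^{-\beta\xi_i^2/2N^2}d\xi_i,\qquad z=p\sqrt{\beta/2\pi}. \tag{22}
$$

Here $w_m$ is the symmetrized eigenvalue density of the following measure: the $\theta_i$ are uniform, the diagonal entries have Lebesgue measure, and the other entries have the variances (17).

### B. Integration over the positions and eigenvectors

Put $u_j=e^{2\pi i\theta_j}$. The normalizations of the Gaussians (17) produce the factor $\prod_{i<j}|u_i-u_j|^\beta$. This is the eigenvalue density of Dyson's circular ensemble [14].

Write $\Xi=O\Lambda O^\dagger$ with $\Lambda={\rm diag}\,\xi$, and put $U=O^\dagger{\rm diag}(u)\,O$. The integrals over $\theta$ and $O$ merge into one integral over the circular ensemble:

$$
w_m(\xi)\propto|\Delta(\xi)|^\beta\int dU\,\exp\Big[-\frac{\beta\,{\rm Tr}(\Lambda-U\Lambda U^\dagger)^2}{16\pi^2a^2}\Big]. \tag{23}
$$

Here $\Delta$ is the Vandermonde determinant. For $\beta=4$ we use complex $2m\times2m$ matrices, and Tr is half of the ordinary trace tr.

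We use the Harish-Chandra–Itzykson–Zuber formula [14]. If Hermitian matrices $M$ and $P$ have eigenvalues $x_i$ and $s_j$, then

$$
\int dV\,e^{-{\rm tr}(VMV^\dagger-P)^2/2t}\propto\frac{\det[e^{-(x_i-s_j)^2/2t}]}{\Delta(x)\Delta(s)}, \tag{24}
$$

where $dV$ is the unitary Haar measure. For $\beta=2$ it gives the MNS result

$$
w_m=\det[g(\xi_i-\xi_j)],\qquad g(\xi)=e^{-\xi^2/4\tau}. \tag{25}
$$

For $\beta=1,4$, write $U=V^RV$, where $V$ is Haar unitary and $R$ denotes the transpose or the quaternion dual. With $M=V\Lambda V^\dagger$, the integrand of Eq. (23) becomes

$$
e^{-{\rm tr}(M-M^R)^2/8\tau}\propto\int_{P=P^R=P^\dagger}dP\;e^{-{\rm tr}(M-P)^2/2\tau}.
$$

Its average over $V$ is the integral of Mehta and Pandey [15]. We evaluate it by Eq. (24), using $dP\propto|\Delta(s)|^\beta ds$.

For $\beta=1$ and ordered $\xi_i$, the Vandermonde factors cancel:

$$
w_m=\int_{s_1<\dots<s_m}\det\Big[\frac{e^{-(\xi_i-s_j)^2/2\tau}}{\sqrt{2\pi\tau}}\Big]ds . \tag{26}
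$$

By the Karlin–McGregor formula [16], this is the probability that Brownian motions started at the $\xi_i$ do not meet before time $\tau$. The connection between such paths and the Mehta–Pandey model appears in Ref. [17].

For $\beta=4$, first let $M$ have $2m$ distinct eigenvalues $x_i$. Each $s_j$ is doubly degenerate. The determinant in Eq. (24) then has columns $\psi(x_i-s_j)$ and $\psi'(x_i-s_j)$, where $\psi(x)=e^{-x^2/2\tau}$, and the denominator becomes $\Delta(x)\Delta(s)^4$. De Bruijn's identity [18],

$$
\int\det[F_i(s_j),G_i(s_j)]\,d^ms=m!\,{\rm Pf}\Big[\int(F_iG_j-F_jG_i)\Big],
$$

gives a multiple of ${\rm Pf}[D(x_j-x_i)]/\Delta(x)$ with $D(\xi)=\xi g(\xi)$. Merging the $x_i$ in pairs cancels the factor $\Delta(\xi)^4$ in Eq. (23) and leaves

$$
w_m={\rm Pf}\,[J\mathbf L(\xi_i-\xi_j)],\qquad \mathbf L=\begin{pmatrix}D'&D''\\D&D'\end{pmatrix}. \tag{27}
$$

To check the constants in Eqs. (25)–(27), integrate $w_m$ against $e^{-\sum\xi_i^2/L^2}$. By the definition of $w_m$, the result is asymptotic to $(\sqrt\pi L)^m$ as $L\to\infty$. The three right-hand sides have the same property, because they are bounded and tend to 1 when the points separate.

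### C. Correlation kernels

Suppose that the weights of a gas are $\det[L(\xi_i,\xi_j)]$ or ${\rm Pf}[JL(\xi_i,\xi_j)]$. Its correlation functions then have the same form with $L$ replaced by $L(1+L)^{-1}$ [19]. This is an identity of power series in $L$.

For $\beta=2,4$, each term of the series is a finite convolution of rapidly decaying kernels. The confining factors in Eq. (22) therefore drop out as $N\to\infty$, and the series can be summed by Fourier transformation.

- For $\beta=2$, the symbol of $zg$ is $\zeta e^{-\tau q^2}$ with $\zeta=z\sqrt{4\pi\tau}$.
- For $\beta=4$, the symbol of $z\mathbf L$ is $\zeta q^2e^{-\tau q^2}$ times the projector $\frac12\begin{pmatrix}1&iq\\1/iq&1\end{pmatrix}$, with $\zeta=4\tau z\sqrt{4\pi\tau}$.

In both cases the series converges for small $a|z|$, and its sum is Eq. (8). Appendix C proves the same for $\beta=1$, with $\zeta=4z^2$.

Finally, $\rho_{\rm gas}=K(0)=z+O(z^2)$ has an analytic inverse near zero. Eq. (21) thus identifies the $c_k$ as the Taylor coefficients in $\rho$ of the average computed from Eq. (8). This proves Theorem 2.

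Under the assumption of Theorem 3, Appendix B gives

$$
|\rho_N^{(m)}|\le C(C\mathcal B^2)^{m-1}, \tag{28}
$$

with $C$ depending only on $\beta$ and $E$. For small $\mathcal B$, the limiting series $\rho_\infty(p)$ is therefore analytic for $|p|\le2$ and satisfies $a|\rho_\infty(p)|<r_\beta$ there. By dominated convergence, $\rho_\infty(1)=\rho(E)>0$. Substituting $\rho_\infty(p)$ into the series of Theorem 2 and setting $p=1$ proves Theorem 3.

### D. Level compressibility and verification

The compressibility of the process (8) is $\chi=1+\rho^{-1}\int[R_2(0,\xi)-\rho^2]\,d\xi$. Parseval's identity gives

$$
\chi=(1+\delta_{\beta1})\frac{\int n(1-n)\,dq}{\int n\,dq}=\frac{\partial\ln\rho}{\partial\ln z}. \tag{29}
$$

It depends only on the coupling $b=\sqrt{2\pi}\,a\rho$. For $\beta=2$,

$$
\chi=\frac{{\rm Li}_{-1/2}(-\zeta)}{{\rm Li}_{1/2}(-\zeta)},\qquad -{\rm Li}_{1/2}(-\zeta)=2\pi b . \tag{30}
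$$

For $\beta=1$, Eq. (7) gives $\rho=z-4\sqrt{\tau/\pi}\,z^2+6\tau z^3+O(z^4)$. For $\beta=4$, the expansion of $\rho$ consists of Gaussian integrals. The first terms of $\chi$ are

$$
\begin{aligned}
\beta=1:&\quad\chi=1-4b+(12\pi-32)\,b^2+\dots\\
\beta=2:&\quad\chi=1-\sqrt2\,\pi b+\Big(\tfrac8{\sqrt3}-4\Big)(\pi b)^2+\Big(\tfrac{64}{\sqrt6}-10\sqrt2-12\Big)(\pi b)^3+\dots\\
\beta=4:&\quad\chi=1-\tfrac32\pi b+\Big(\tfrac{80}{9\sqrt3}-\tfrac92\Big)(\pi b)^2+\dots
\end{aligned} \tag{31}
$$

These formulas can be compared with four known results.

1. The linear terms for $\beta=1,2$ are the two-level results of Refs. [3,5].
2. For the unitary ensemble (3) at $E=0$, Eq. (28) gives $b=\mathcal B+O(\mathcal B^3)$. The coefficient $8/\sqrt3-4$ is then the three-level result of Ref. [6], obtained there from integrals of Bessel and Struve functions.
3. The MNS model with the same $\mathcal B$ has $\zeta=e^{2\pi\mathcal B}-1$ [6], and hence $b=\mathcal B+(1-\sqrt2)\pi\mathcal B^2+\dots$ Eq. (31) gives its known coefficient $8/\sqrt3-2-\sqrt2$. The difference between the two models found in Ref. [6] is thus due entirely to their densities of states.
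4. For large $b$, Eq. (29) gives $\chi\simeq1/(\beta\pi^3b^2)$. With the semicircle density of states of the ensemble (3) at $E=0$, this is the $\sigma$-model value $1/(2\pi\beta\mathcal B)$ [3,10]. This regime lies outside the range of Theorem 3.

## VI. Conclusions

The VE of the periodic critical ensemble is finite at every order as $N\to\infty$, for both level and eigenfunction correlations. Intermediate distances do not contribute, and short distances only renormalize the density of states, Eq. (6).

The main result is the closed form (7)–(8). It contains all virial coefficients of all $n$-level correlation functions in the three symmetry classes. Its origin is Eq. (23): on a ring, the positions of the sites and the eigenvectors combine into one matrix from a circular ensemble.

It remains to justify the interchange of $N\to\infty$ with the sum over $m$. The agreement with the $\sigma$-model at large bandwidth suggests that Eq. (8) is the limiting level statistics for every $\mathcal B$. We leave this as a conjecture.

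## Appendix A: Proof of Lemma 1

Rescale so that $s=1$. Put $t=\eta/s$ and $F(H)=Y(\eta H)$, so that $\tilde Y(H)=\langle F((H+W)/t)\rangle$.

*Uniform smoothness.* We first show that $\|\tilde Y\|_{C^l}\le C\|F\|_{C^l}$ for all $t\le1$. Take a finite smooth partition of unity on $\mathcal M$, each member $\omega$ of which has compact support in a chart (9). It suffices to treat $\omega(H)F(H/t)$.

In the chart, division by $t$ acts as $(P,Q,Z)\mapsto(P/t,Q,tZ)$. The right-hand side of Eq. (9) stays smooth when $P$ ranges over its own compactification. The derivatives of $\omega(H)F(H/t)$ in $Q$ and $Z$ are therefore bounded uniformly in $t$.

The law of $W$ is the same in every orthonormal basis. Average first over its upper left block, which shifts $P$ and leaves $Q$ and $Z$ fixed. All derivatives in $P$ can be placed on the Gaussian density.

Split this density into smooth pieces supported in unit balls. Each piece produces a shift of a function with compact support in the chart, whose $C^l$ norm decays as a Gaussian in the size of the shift. Shifts cost only polynomial factors, so the sum is bounded in $C^l(\mathcal M)$. Averaging over the other blocks of $W$ preserves the bound for the same reason.

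*Smallness.* Let $\mathcal N(I)$ count the eigenvalues of $H+W$ in an interval $I$. Uniformly in $H$,

$$
\langle\mathcal N(I)\rangle\le C|I|,\qquad\langle\mathcal N(I)[\mathcal N(I')-1]\rangle\le C|I||I'|\quad(I\subset I'). \tag{A1}
$$

These are the Wegner and generalized Minami estimates. The argument of Ref. [20] works for all three $\beta$, as follows. Write $\mathcal N(I)=\sum_x\Pi_I(x,x)$, where $\Pi_I$ is the spectral projector. The integral of $\Pi_I(x,x)$ over the diagonal entry at $x$ is at most $|I|$, which gives the first bound. By interlacing, $\mathcal N(I')-1$ is at most the corresponding count with site $x$ deleted. That count is independent of the diagonal entry at $x$, which gives the second bound.

Put $h(\lambda)=1/(1+|\lambda|)$. For $j=1$ we have

$$
|F|\le C\|F\|_{C^1}\sum_ih(\lambda_i).
$$

For $j=2$, inclusion–exclusion in the eigenvalues around $\lambda_i=\infty$ gives

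$$
|F|\le C\|F\|_{C^2}\sum_{i<i'}h(\lambda_i)h(\lambda_{i'}).
$$

Integrating these bounds with Eq. (A1) yields $\sup|\tilde Y|\le C[t\log(2/t)]^j\|F\|_{C^2}$. Eq. (10) follows from the interpolation inequality

$$
\|\tilde Y\|_{C^l}\le C\|\tilde Y\|_{C^0}^{1-l/l'}\|\tilde Y\|_{C^{l'}}^{l/l'}
$$

with $l'$ large.

## Appendix B: Bounds on the density of states

*Proof of Eq. (14).* Regard $F=\langle{\rm Tr}\cos t(H_S-\lambda)\rangle$ as a function of the off-diagonal variances $v_e$, and expand it by inclusion–exclusion over the edges. The term belonging to a graph $G$ is the integral of $(\prod_{e\in G}\partial_{v_e})F$ over $\prod_{e\in G}[0,v_e]$, with the other variances set to zero. The trace is additive over decoupled parts, so the connected part of $F$ is the sum over connected graphs spanning $S$.

Each $\partial_{v_e}$ acts as a Laplacian in one matrix entry and costs at most $Ct^2$. Moreover, $H_S$ contains an independent Gaussian multiple of the identity, which gives a factor $e^{-ct^2}$. Every connected graph contains a spanning tree, and the minimal tree maximizes $\prod_e(1+d_e)^{-1}$.

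The connected part of $F$ is therefore at most $C\mathcal T(S)^2(1+|t|)^Ce^{-ct^2}$, and so is its $\lambda$-derivative. Integration over $t$ gives Eq. (14).

*Proof of Eq. (28).* Here we need constants independent of $m$, and we use the supersymmetric representation as in Ref. [1]. A diagonal element of the averaged retarded Green function is an integral over supervectors $\Phi_x$, with one quadratic source and the weight

$$
\prod_xe^{iE\Phi_x^\dagger\Phi_x-(\Phi_x^\dagger\Phi_x)^2/2\beta}\prod_{x<y}e^{-v(d_{xy})\mathcal W(\Phi_x,\Phi_y)}.
$$

The polynomial $\mathcal W$ has degree two in each argument. Without the source, the integral equals 1 for all values of the variances. Hence only connected graphs of Mayer functions contribute to $\rho_S^c$.

Norm the Grassmann algebra by the sum of the absolute values of the coefficients. Put $t_x=1+|\phi_x|^2$, where $\phi_x$ is the commuting part of $\Phi_x$. A single-site factor has norm at most $Ce^{-ct_x^2}$, and the exponent of a pair factor has norm at most $\omega_{xy}=Cv(d_{xy})t_xt_y$.

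Since each connected graph contains a spanning tree,

$$
\sum_{G\ \rm connected}\ \prod_{e\in G}(e^{\omega_e}-1)\le e^{\sum_e\omega_e}\sum_{\rm trees}\prod_e\omega_e .
$$

We have $\sum_{y\ne x}v(d_{xy})\le C\mathcal B^2$, so $\sum_e\omega_e\le\frac c2\sum_xt_x^2$ for small $\mathcal B$. The integral at a tree vertex of degree $k_i$ is then at most $C^{k_i}(k_i-1)!$.

There are $(m-2)!/\prod_i(k_i-1)!$ trees with given degrees, and at most $4^m$ degree sequences. For each tree, the sum over unordered positions is at most $N(C\mathcal B^2)^{m-1}/m!$. Multiplying these bounds by the $m$ choices of the source site gives Eq. (28).

## Appendix C: The kernel of the orthogonal class

By Eq. (26), the eigenvalues are the starting points of a hard-core gas of Brownian paths. The Mayer series of such a gas converges absolutely if there is a function $\mathsf a\ge0$ such that, for each path, the integral of $|z|e^{\mathsf a}$ over all paths meeting it is at most its own value of $\mathsf a$ [21].

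Take $\mathsf a=1+{\rm range}/\sqrt\tau$. The translations of one path that make it meet another have total length at most the sum of the two ranges. The criterion therefore holds for small $a|z|$, uniformly on the line and on circles.

The termwise limit of the gas (22) is thus a convergent series. It equals the limit of the correlation functions on a circle of length $L\to\infty$. The pressure is $z+O(z^2)$, so the partition functions satisfy $Z_L(-z)/Z_L(z)\to0$ for small $z>0$. We may therefore keep only even numbers of paths.

Let $\varepsilon(\xi)={\rm sgn}\sin(\pi\xi/L)$, and let $\mathcal A$ be its convolution with a Gaussian of variance $2\tau$. For even $m$,

$$
{\rm Pf}[\varepsilon(\xi_j-\xi_i)]=\prod_{i<j}\varepsilon(\xi_j-\xi_i).
$$

Evaluate this sign at the endpoints of the paths and average. Colliding configurations cancel when the two paths are exchanged after their first collision. The average is therefore the initial sign times the non-collision probability. By independence, it also equals ${\rm Pf}[\mathcal A(\xi_j-\xi_i)]$.

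The non-collision probability is thus

$$
{\rm Pf}[\varepsilon]\,{\rm Pf}[\mathcal A]={\rm Pf}[J\mathbf L(\xi_i-\xi_j)],\qquad\mathbf L=\begin{pmatrix}0&\mathcal A\\\varepsilon&0\end{pmatrix}.
$$

The last Pfaffian vanishes for odd $m$, as required.

At the antiperiodic momenta $q\in(2\mathbb Z+1)\pi/L$, the symbols are $\hat\varepsilon=2/iq$ and $\hat{\mathcal A}=2e^{-\tau q^2}/iq$. The kernel $z\mathbf L(1+z\mathbf L)^{-1}$ continues analytically to all $z>0$ and has the symbol

$$
\begin{pmatrix}n&-iq\,n/2z\\-2z(n-1)/iq&n\end{pmatrix},\qquad n=\frac{4z^2e^{-\tau q^2}}{q^2+4z^2e^{-\tau q^2}} .
$$

Conjugation by a constant diagonal matrix of determinant 1 removes the factors $-2z$ and does not change the Pfaffians. The term $-1/iq$ is exactly the symbol of $-\varepsilon/2$. All other terms give Riemann sums of rapidly decaying functions, and the limit $L\to\infty$ is Eq. (8) with $\zeta=4z^2$.
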